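# Transversal Poincaré sections for the heavy rigid body

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Poincaré section for the general heavy rigid body is complete, but the flow is tangent to it along curves. We obtain sections that are transversal and bounded by periodic orbits. They exist for every body outside three explicit strips of the energy-momentum plane. If the smallest moment of inertia is simple, they exist on all regular energy surfaces outside a bounded part of that plane, including some that are not of contact type.

## 1 Introduction

A heavy rigid body with a fixed point conserves its energy $h$ and the vertical component $l$ of its angular momentum, and in general nothing else. The reduced motion takes place on compact three-dimensional energy surfaces $\mathcal E_{h,l}$. These depend on the principal moments of inertia $A_1\ge A_2\ge A_3>0$ and on the position $r$ of the center of mass. To study the flow, one would like to replace it by a smooth map of a surface.

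Schmidt, Dullin and Richter [1] used the recipe of [2] to give a complete section for all parameters, with components of genus at most four. This section has lines of tangency, at which the return map is in general discontinuous. For closed sections the defect is topological: it is unavoidable on every energy surface of the problem other than $S^1\times S^2$ [3]. The classical remedy [4] is a *Birkhoff section*, which is bounded by periodic orbits and crossed transversally by all other trajectories.

Cristofaro-Gardiner and Edtmair [5] have recently proved that every three-dimensional Reeb flow has a Birkhoff section. Their theorem applies to energy surfaces of contact type. It therefore settles the case $l=0$, where the high energies had been covered by [6]. For $l\ne0$ the reduced system has gyroscopic forces, and such forces can destroy the contact property on the sphere [7]. We know of no earlier study of this property for the rigid body.

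Put $\rho=|r|$ and $h_i=l^2/(2A_i)$. We prove three statements.

**Theorem 1.** *For every body, if $|h-h_i|>2\rho$ for $i=1,2,3$, then $\mathcal E_{h,l}$ is empty or of contact type. In the latter case it has a Birkhoff section.*

The factor 2 cannot be lowered below 1, because $h_i\pm\rho$ are critical values when $r$ lies on the $i$-th axis. The three excluded strips contain all bifurcations of the energy surface. The next result enters them.

**Theorem 2.** *Let $\mathcal K$ be a compact set of inertia tensors with $A_3<A_2$. There is a constant $C$ such that, for all $A\in\mathcal K$, all $r$ and all $l$, every nonempty regular energy surface with $h>C\rho$ has a Birkhoff section.*

Nonempty surfaces satisfy $l^2\le 2A_1(h+\rho)$. So for each such body only a bounded part of the $(h,l)$-plane remains. Theorem 2 cannot be proved by verifying the contact property:

**Theorem 3.** *There is a nonempty open set of parameters $(A,r,h,l)$ for which $\mathcal E_{h,l}$ is a regular 3-sphere that is not of contact type. It has points with $A$ arbitrarily close to $\operatorname{diag}(1,1,\frac12)$ and $h/\rho$ arbitrarily large, to which Theorem 2 applies.*

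Section 2 introduces coordinates. Section 3 treats the surfaces of contact type, following the strategy used for the restricted three-body problem in [5, 8]. Section 4 constructs a section directly in the uppermost strip and completes the proof of Theorem 2. Section 5 gives the examples of Theorem 3. The estimates behind Theorem 1 are in the Appendix.

## 2 Energy surfaces in Andoyer variables

Let $\gamma$ be the unit vector along gravity, $L$ the angular momentum and $B=A^{-1}$, so that $B_1\le B_2\le B_3$. The Euler–Poisson equations
$$\dot\gamma=\gamma\times BL,\qquad \dot L=L\times BL+r\times\gamma$$
define a vector field $X$ on the symplectic manifold $\{|\gamma|=1,\ \langle\gamma,L\rangle=l\}$. Its Hamiltonian is
$$H=T-\langle\gamma,r\rangle,\qquad T=\tfrac12\langle L,BL\rangle .$$
We write $\Omega$ for the symplectic form, with $\iota_X\Omega=-dH$. Time reversal changes the sign of $l$, so we take $l>0$ unless stated otherwise. Rescaling $L$ and time replaces $(l,h,r)$ by $(1,h/l^2,r/l^2)$.

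Set $G=|L|\ge l$, $P=L_3$, $\cos I=l/G$ and $\cos J=P/G$. The Andoyer angles $g,\chi$ are defined by
$$L=Gn,\qquad \gamma=\cos I\;n+\sin I\,(\cos g\;n_J+\sin g\;m).\tag{1}$$
Here $n=(\sin J\sin\chi,\sin J\cos\chi,\cos J)$, $n_J=\partial n/\partial J$ and $m=(\cos\chi,-\sin\chi,0)$. These variables are canonical [9]:
$$\Omega=dG\wedge dg+dP\wedge d\chi .$$
The kinetic energy is
$$T=\tfrac12 bG^2+\tfrac12(B_3-b)P^2,\qquad b=B_1\sin^2\chi+B_2\cos^2\chi .\tag{2}$$
The same construction applies with any principal axis as polar axis. A half-turn of the body frame about $e_1$ preserves $T$ and acts as $(G,g,P,\chi)\mapsto(G,g+\pi,-P,\pi-\chi)$.

The angles are singular at $I=0$ and at $\sin J=0$. Formula (1) shows that there are two regular charts.

- On $0<J<\pi$ we may use $(z,P,\chi)$ with $z=\sqrt{2(G-l)}\,e^{ig}$.
- On $J<\pi$ we may use $z_j=\sqrt{2N_j}\,e^{i\theta_j}$, $j=1,2$, where
$$N_1=G-l,\quad\theta_1=g+\chi,\qquad N_2=G-P,\quad \theta_2=-\chi .\tag{3}$$

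Accordingly $\Omega$ has three smooth primitives:
$$\begin{aligned}
\lambda_0&=G\,dg+P\,d\chi &&\text{on } G>l,\\
\lambda_1&=\lambda_0-l\,dg&&\text{on } 0<J<\pi,\\
\lambda_2&=\lambda_1-l\,d\chi=N_1d\theta_1+N_2d\theta_2&&\text{on } J<\pi .
\end{aligned}\tag{4}$$
The form $\lambda_0$ is smooth at $J=0$ because it equals $G\,d\theta_1+N_2d\theta_2$. It is smooth at $J=\pi$ by the half-turn.

## 3 Transversal surfaces of section

### 3.1 General features of Birkhoff sections

As in [5], a Birkhoff section is a compact immersed surface whose boundary covers periodic orbits. Its interior is embedded, disjoint from these orbits and transversal to the flow. Every other trajectory meets it in forward and in backward time. We use three facts.

**(a) Contact type.** An energy surface is of contact type if the restriction of $\Omega$ has a primitive $\lambda$ with $\lambda(X)$ nowhere zero. Then $X/\lambda(X)$ is the Reeb field of $\lambda$. By [5, Theorem 1], every Reeb flow on a closed three-manifold has a Birkhoff section.

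**(b) Averaging.** On a regular surface it suffices that $\lambda(X)\ge0$ with finitely many zeros. Indeed, if $\phi_t$ is the flow, then $\int_0^1\phi_t^*\lambda\,dt$ is again a primitive, and it is strictly positive on $X$.

**(c) Angle functions.** Let $K$ be a finite union of periodic orbits, and let $\Theta:\mathcal E_{h,l}\setminus K\to\mathbb R/2\pi\mathbb Z$ be smooth with $\dot\Theta\ge c>0$. Suppose that near each orbit of $K$ we have $\Theta=\Theta_0+k\arg F$. Here $\Theta_0$ is smooth, $k\ge1$ is an integer, and $F$ is a complex function with the orbit as its regular zero set. Then the closure of $\{\Theta=0\}$ is a Birkhoff section. Near $K$ it consists locally of $k$ smooth half-strips, elsewhere it is transversal, and the return time is at most $2\pi/c$.

### 3.2 The contact condition

We now prove Theorem 1. For $l=0$, a nonempty surface satisfying the hypothesis has $h>2\rho$, and the canonical form of $T^*S^2$ gives $\lambda(X)=2T>0$.

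Let $l>0$ and $d=\min_i|h-h_i|-\rho$, so that $d>\rho$. On the energy surface $|T-h|\le\rho$. Hence $T$ lies on the same side of each $h_i$ as $h$ does, at distance at least $d$. Since $T\ge h_1$, the surface is empty if $h<h_1$. Three ranges remain.

| Range | Polar axis | Form | Lower bound for $\lambda(X)$ |
|---|---|---|---|
| $h>h_3$ | $e_3$ | $\lambda_0$ | $(4d-\rho)\cot I$ |
| $h_2<h<h_3$ | $e_3$ | $\lambda_1$ | $d-\rho$ |
| $h_1<h<h_2$ | $\pm e_1$ | $\lambda_2$ | $(d-\rho)/\sqrt8$ |

The Appendix shows that each form is defined on the components in question and obeys the stated bound. All three bounds are positive, so (a) gives Theorem 1.

### 3.3 The two lower strips

In this subsection and in Section 4 we put $l=1$ and fix a tensor $A^0$ with $A^0_3<A^0_2$. The symbols $B_i$, $b$, $h_i$ and $T^0$ refer to $A^0$. As $|A-A^0|+\rho\to0$, the Hamiltonian $H$ tends to $T^0$ with all derivatives on compact sets.

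*Fix $h'\in(h_2,h_3)$. If $|A-A^0|+\rho$ is small, every regular energy surface with $h\le h'$ is of contact type.*

To prove this, choose $h''\in(h',h_3)$. The surfaces in question lie in $\mathcal D=\{T^0\le h''\}$. With $z=x_1+ix_2$ and $y=(x_1,x_2,P)$ we have
$$T^0=\tfrac12b\,\bigl(1+\tfrac12|z|^2\bigr)^2+\tfrac12(B_3-b)P^2 .$$
The right side is at least $h_3$ when $|P|\ge G$, so $\mathcal D$ lies in the chart $(y,\chi)$. Each fiber $\chi=\text{const}$ of $\mathcal D$ is convex and has the minimum $y=0$ of $T^0$ in its interior.

The Hessian of $T^0$ in $y$ is positive definite and has no mixed $xP$ entries. Its product with $D=\operatorname{diag}(\frac12,\frac12,1)$ is therefore positive definite as well.

By the implicit function theorem, $H$ has a critical point $(x^*(\chi),P^*(\chi))$ in each fiber, and this curve tends to $0$ in $C^1$. Define
$$\xi=x-x^*(\chi),\qquad \Pi=P-P^*(\chi)+\xi_1\frac{dx_2^*}{d\chi}-\xi_2\frac{dx_1^*}{d\chi}.$$
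Then $\Omega=d\xi_1\wedge d\xi_2+d\Pi\wedge d\chi$. The change of variables is affine on each fiber and close to the identity. Hence, in the variables $\eta=(\xi_1,\xi_2,\Pi)$, the symmetric part of $D\,\partial_\eta^2H$ is still uniformly positive definite on $\mathcal D$.

The primitive $\lambda=\frac12(\xi_1d\xi_2-\xi_2d\xi_1)+\Pi\,d\chi$ now satisfies
$$\lambda(X)=\langle D\eta,\partial_\eta H\rangle=\int_0^1\bigl\langle D\eta,\ \partial^2_\eta H(s\eta,\chi)\,\eta\bigr\rangle\,ds\ \ge\ c|\eta|^2$$
with $c>0$. On a regular energy surface, the points with $\eta=0$ are simple roots of $H(0,\chi)=h$, so there are finitely many. The claim follows from (b).

## 4 The section in the upper strip

Let $\varepsilon=|A-A^0|+\rho+|h-h_3|$.

*If $\varepsilon$ is small and $h$ is a regular value, then $\mathcal E_{h,1}$ has a Birkhoff section bounded by two periodic orbits.*

We construct an angle function as in (c). It will be a multiple of $g$, except near two permanent rotations, where we pass to other angles across resonant tori. Changing the section across tori with periodic orbits is a device used for integrable flows in [10, 11]. Here the tori are in general destroyed, and we use only one surviving orbit from each.

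### 4.1 The free body

On $\mathcal E^0=\{T^0=h_3\}$, formula (2) gives
$$G^2(B_3-b)\sin^2J=B_3(G^2-1).$$
So $G=1$ and $\sin J=0$ occur only together, at the equilibria $o_\pm$ given by $\gamma=L=\pm e_3$. Everywhere else the Andoyer angles are regular, $G$ is conserved, and $\dot g=Gb>0$.

Near $o_+$ we also have $\dot\chi=(B_3-b)P>0$, and
$$\frac{dg}{d\chi}=f(G,\chi):=\frac{Gb}{\sqrt{(B_3-b)(B_3-G^2b)}} .$$
Since $\partial_Gf>0$, the mean $R(G)$ of $f$ over $\chi$ satisfies $R'>0$.

### 4.2 The neighborhood of a permanent rotation

In the chart (3), the quadratic part of $T^0$ at $o_+$ is $B_3N_1-(B_3-b)N_2$. A symplectic scaling of the real and imaginary parts of $z_2$ diagonalizes it, with frequencies
$$\nu_1=B_3>\nu_2=\sqrt{(B_3-B_1)(B_3-B_2)}>0 .$$
The eigenvalues are simple. Hence $H$ has a nearby equilibrium, of energy $c_+$ say, and affine symplectic coordinates $w\in\mathbb C^2$ depending smoothly on the parameters, in which
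$$H=c_++\tfrac12\nu_1|w_1|^2-\tfrac12\nu_2|w_2|^2+O(|w|^3).\tag{5}$$
The frequencies now also depend on the parameters. Since $h$ is regular, $h\ne c_+$. Define
$$\alpha=\arg w_1\quad\text{if }h>c_+,\qquad \alpha=-\arg w_2\quad\text{if }h<c_+ .$$

Suppose $h>c_+$. On the energy surface, for small $|w|$, (5) gives $0<|w|\le \text{const}\cdot|w_1|$. Together with $\dot w_1=i\nu_1w_1+O(|w|^2)$, this yields $\dot\alpha=\nu_1+O(|w|)$. If $h<c_+$, the same argument with $w_2$ yields $\dot\alpha=\nu_2+O(|w|)$.

In either case $\dot\alpha\ge\nu_2/2$ on the part of the energy surface inside a ball about $o_+$ whose radius does not depend on $\varepsilon$.

Now fix $G_0>1$ with $R(G_0)=p/q$, where $p,q$ are coprime positive integers. Take $G_0$ so close to 1 that $\mathcal E^0\cap\{G\le 2G_0-1,\ P\ge0\}$ lies in the interior of this ball and in the region $P>0$. On the tori $G=\text{const}$ near $G_0$, and for small $\varepsilon$, the angle $\alpha$ is homotopic to $g+\chi$ if $h>c_+$ and to $\chi$ if $h<c_+$.

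### 4.3 The boundary orbit

Let $0<2\delta<G_0-1$. We shall fix $\delta$ first and then take $\varepsilon$ small. Constants written $C_0$ are independent of both, while $C_\delta$ may depend on $\delta$. Put $u=(G-G_0)/\delta$ and consider the shell
$$\mathcal S=\mathcal E_{h,1}\cap\{|u|\le2,\ P>0\}.$$

The shell is a graph $P=P(G,g,\chi)$, and $\dot\chi>0$ on it. With $\chi$ as time, the motion has the Hamiltonian $-P$. The return map to $\chi=0$ is therefore exact symplectic, and it is $O(\varepsilon)$-close to $(G,g)\mapsto(G,g+2\pi R(G))$.

We apply the usual Poincaré–Birkhoff argument. Since $R'>0$, the $q$-th iterate advances $g$ by exactly $2\pi p$ along a closed graph $G=G_0+O(\varepsilon)$. By exactness this graph meets its image. An intersection point is periodic, and we call its orbit $K_+$.

Let $a(\chi)$ be a periodic function with $a'=f(G_0,\chi)-p/q$, and put
$$\vartheta=q\,(g-a(\chi))-p\chi .$$
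Choose another integer combination $\tau$ of $g-a$ and $\chi$ such that $(u,\vartheta,\tau)$ are coordinates on $\mathcal S$. For $\varepsilon=0$ we have
$$\dot u=0,\qquad \dot\vartheta=q\dot\chi\,\bigl(f(G_0+\delta u,\chi)-f(G_0,\chi)\bigr),$$
and the latter is $O(\delta)$ in $C^1$.

For small $\varepsilon$, the orbit $K_+$ is a graph $(u_K(\tau),\vartheta_K(\tau))$ within $C_\delta\varepsilon$ of a constant $(0,\vartheta_0)$ in $C^2$. Put
$$\hat u=u-u_K(\tau),\qquad \hat\vartheta=\vartheta-\vartheta_K(\tau).$$
The time derivatives of $\hat u$ and $\hat\vartheta$ vanish on $K_+$ and have $C^1$-norm at most $C_0\delta+C_\delta\varepsilon$. They are thus bounded by $(C_0\delta+C_\delta\varepsilon)\,s$, where $s$ is the distance from $(\hat u,\hat\vartheta)$ to $(0,0)$ on the cylinder.

### 4.4 The section condition

Fix a smooth nonincreasing function $\beta$ that equals 1 for $\hat u\le-\frac12$ and 0 for $\hat u\ge\frac12$, with $\beta(0)=\frac12$ and $\beta'(0)<0$. Set
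$$F=1-\beta(\hat u)-\beta(\hat u)\,e^{-i\hat\vartheta}.$$
This function vanishes exactly on $K_+$. There $dF=-2\beta'(0)\,d\hat u+\frac i2\,d\hat\vartheta$ has rank two, so $|d\arg F|\le C_0/s$. Consequently
$$\Bigl|\frac d{dt}\arg F\Bigr|\le C_0\delta+C_\delta\varepsilon\qquad\text{on }\mathcal S\setminus K_+.\tag{6}$$

Let $M=q(p+q)$. Take $k=q$ if $h>c_+$ and $k=p+q$ if $h<c_+$, and define on $\mathcal S\setminus K_+$
$$\Theta=Mg+k\arg F .\tag{7}$$
Since $\dot g\ge B_1-O(\varepsilon)$, estimate (6) gives $\dot\Theta\ge MB_1/2$ once $\delta$, and then $\varepsilon$, are small.

On the outer part $u\ge1$ we have $F=1$, so $\Theta=Mg$. On the inner part $u\le-1$ we have $\Theta=Mg-k\hat\vartheta+k\pi$. This is homotopic to
$$(M-kq)\,g+kp\,\chi=\begin{cases}kp\,(g+\chi),&h>c_+,\\ kp\,\chi,&h<c_+.\end{cases}$$
In both cases it is homotopic to $kp\,\alpha$. So on $-2\le u\le-1$ the difference $\Theta-kp\,\alpha$ has a real-valued lift $E$ with $|E|\le C_\delta$.

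On this part of the shell, replace $\Theta$ by $kp\,\alpha+\sigma(u)E$, where $\sigma$ rises from 0 near $u=-2$ to 1 near $u=-1$. The new time derivative is a convex combination of $kp\,\dot\alpha$ and the old one, plus the term $\sigma'\dot uE$. That term is at most $C_\delta\varepsilon$ in size, so the derivative keeps a positive lower bound. For $u\le-2$ and $P>0$ we continue with $\Theta=kp\,\alpha$, using Section 4.2.

The half-turn of Section 2 carries this construction to $o_-$, with the same $p,q,M$ and with the energy $c_-$ of the equilibrium there. It changes $Mg$ only by a constant, which we subtract. On the remaining set $G\ge G_0+\delta$ we put $\Theta=Mg$. For small $\varepsilon$ this set stays in a fixed compact part of the Andoyer chart, so $\dot g=Gb+O(\varepsilon)>0$ there.

The function $\Theta$ now satisfies (c) with $K=K_+\cup K_-$. This proves the claim, without use of [5].

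### 4.5 Proof of Theorem 2

Let $h>C\rho$ be a regular value not covered by Theorem 1. Then $|h-l^2/(2A_i)|\le2\rho$ for some $i$, and hence $l^2>2A_3(C-2)\rho$. After scaling to $l=1$, both $\rho$ and $|h-1/(2A_i)|$ are $O(1/C)$, uniformly on $\mathcal K$.

Every $A^0\in\mathcal K$ therefore has a neighborhood on which, for large $C$, Section 3.3 applies if $i=1,2$, and the claim of this section applies if $i=3$. Finitely many such neighborhoods cover $\mathcal K$. ∎

## 5 Examples

We prove Theorem 3 by finding a periodic orbit of negative action, a standard obstruction to the contact property. It arises from a $1:-2$ resonance, whose normal form is studied in [12]. Take
$$l=1,\qquad B=\operatorname{diag}(1,1,B_3),\qquad r=\mu\,(1,0,1),$$
with $B_3$ near 2 and $\mu>0$ small. In the chart (3),
$$T=h_3+B_3N_1-(B_3-1)N_2+\tfrac12N_1^2+\tfrac12(B_3-1)(N_1-N_2)^2 .$$
At $B_3=2$ the only resonant cubic monomials are $z_1z_2^2$ and its conjugate. Formula (1) gives
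$$\begin{aligned}
\gamma_3&=\cos I\cos J-\sin I\sin J\cos(\theta_1+\theta_2),\\
\gamma_1&=-\cos I\sin J\sin\theta_2+\sin I\,\bigl[\cos^2\tfrac J2\,\sin\theta_1+\sin^2\tfrac J2\,\sin(\theta_1+2\theta_2)\bigr].
\end{aligned}$$
The function $\gamma_3$ is even in $(z_1,z_2)$. The resonant cubic term of $\gamma_1$ is $\sqrt{N_1/2}\,N_2\sin(\theta_1+2\theta_2)$.

The equilibrium near $o_+$ is displaced by $O(\mu)$. Recentering $T$ there creates only cubic terms of the form (linear function)$\,\cdot N_j$, and these are not resonant. Recentering the potential and normalizing the quadratic part change the cubic coefficients by $O(\mu^2)$.

Removing the nonresonant cubic terms therefore gives, in new action-angle variables,
$$H=c_++\nu_1N_1-\nu_2N_2-\kappa\sqrt{N_1}\,N_2\cos\psi+O(|w|^4),\qquad\psi=\theta_1+2\theta_2,$$
where $\kappa=\mu/\sqrt2+O(\mu^2)>0$.

Fix $\mu$. The detuning $\Delta=\nu_1-2\nu_2=2-B_3+O(\mu)$ has nonzero derivative in $B_3$, so we may use it as a parameter near 0. The normal form is smooth in $\Delta$. Take $\Delta>0$ and $h=c_++\Delta^4$, and rescale $N_j\to\Delta^2N_j$.

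With $Q=2N_1-N_2$ and $\tau=-\theta_2$ we have
$$N_1d\theta_1+N_2d\theta_2=N_1\,d\psi+Q\,d\tau .$$
On compact subsets of $N_1>0$, the energy equation has the solution
$$Q=-\frac{\Delta}{\nu_2}\,V(N_1,\psi)+O(\Delta^2),\qquad V=N_1-2\kappa N_1^{3/2}\cos\psi .$$
Here $\dot\tau>0$, and with $\tau$ as time the Hamiltonian is $-Q$.

The function $V$ has a nondegenerate saddle at $\psi=0$, $N_1=1/(9\kappa^2)$, with value $1/(27\kappa^2)$. Apply the implicit function theorem to the displacement of the period map divided by $\Delta$. It gives a hyperbolic periodic orbit $\Gamma$ within $O(\Delta)$ of the saddle. Along $\Gamma$ we have $d\psi/d\tau=O(\Delta^2)$, so for small $\Delta>0$ its rescaled action is
$$\oint_\Gamma(N_1\,d\psi+Q\,d\tau)=-\frac{2\pi\Delta}{27\kappa^2\nu_2}+O(\Delta^2)<0 .\tag{8}$$

Next we identify the energy surface. It projects onto the accessible region $\{U\le h\}$, where
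$$U=\frac1{2\langle\gamma,A\gamma\rangle}-\langle\gamma,r\rangle .$$
For $\mu=0$ the maximum of $U$ is attained only at $\pm e_3$, and is nondegenerate. For small $\mu$ the two local maxima have the values $c_\pm=h_3\mp\mu+O(\mu^2)$, so $c_+<h<c_-$. Thus $h$ is regular, the accessible region is a disk, and $\mathcal E_{h,1}\cong S^3$ [3].

Remove from phase space the fiber over the higher maximum. What remains is diffeomorphic to $\mathbb R^4$, so $\Omega=d\Lambda$ on it. It contains $\{H\le h\}$ and the ball on which the normal form holds. Hence $\oint_\Gamma\Lambda<0$ by (8).

Any primitive $\lambda$ on the 3-sphere differs from $\Lambda$ by an exact form, so $\lambda(X)$ is negative somewhere. On the other hand,
$$\int_{\mathcal E_{h,1}}\lambda\wedge\Omega=\int_{H\le h}\Omega^2>0,\qquad 2\,dH\wedge\lambda\wedge\Omega=\lambda(X)\,\Omega^2,$$
so $\lambda(X)$ is positive somewhere. The surface is not of contact type.

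The hyperbolic orbit, the sign of its action and the topology persist under small changes of all parameters. Finally, $A\to\operatorname{diag}(1,1,\frac12)$ and $h/\rho\to\infty$ as $\mu,\Delta\to0$. Theorem 2 thus applies, with $\mathcal K$ a small neighborhood of this tensor. ∎

These bodies satisfy the triangle inequalities, so the examples are physical.

## 6 Summary and outlook

For a rigid body with $A_3<A_2$, the flow on every regular energy surface outside a bounded part of the $(h,l)$-plane reduces to a smooth area-preserving return map without tangencies. This includes surfaces arbitrarily close to the bifurcation curves and surfaces that are not of contact type. Outside the three strips of Theorem 1 the reduction holds for all bodies.

We have not decided existence inside the strips for $l\neq0$ and $h\le C\rho$, nor inside the strips when $A_2=A_3$. The constant $C$ is not computed. Unlike the section of [1], ours are not given in closed form, and we have no genus bound for those obtained through [5]. Theorem 3 shows that a solution for all parameters will need more than the contact property.

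## Appendix: Explicit estimates for $\lambda_j(X)$

Write $\gamma_I,\gamma_J$ for the partial derivatives of (1). Then $|\gamma_I|=1$ and $|\gamma_J|\le1$. From
$$\partial_GI=\frac{\cot I}{G},\qquad \partial_GJ=\frac{\cot J}{G},\qquad \partial_PJ=-\frac1{G\sin J}$$
we obtain Hamilton's equations
$$\dot g=Gb-\frac{\cot I\,\langle r,\gamma_I\rangle+\cot J\,\langle r,\gamma_J\rangle}{G},\qquad
\dot\chi=(B_3-b)P+\frac{\langle r,\gamma_J\rangle}{G\sin J}.$$
Inserting them in (4) gives
$$\begin{aligned}
\lambda_0(X)&=2T-\cot I\,\langle r,\gamma_I\rangle,\\
\lambda_1(X)&=2T-lGb-\cos I\,\bigl[\tan\tfrac I2\,\langle r,\gamma_I\rangle-\cot J\,\langle r,\gamma_J\rangle\bigr],\\
\lambda_2(X)&=2T-l\bigl(Gb+(B_3-b)P\bigr)-\cos I\,\bigl[\tan\tfrac I2\,\langle r,\gamma_I\rangle+\tan\tfrac J2\,\langle r,\gamma_J\rangle\bigr].
\end{aligned}$$
With $c=\cos I$ we have
$$\bigl(\cos I\tan\tfrac I2\bigr)^2=c(1-c)\,\frac c{1+c}\le\frac18 .$$
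The inequalities below extend by continuity to the singular sets of the angles.

**The range $h>h_3$.** Here $B_3(G^2-l^2)\ge2(T-h_3)>0$. So $G>l$ and $\cot^2I\le h_3/(T-h_3)$. It follows that
$$2T\ge4\sqrt{h_3(T-h_3)}\ge4d\cot I,$$
and $\lambda_0(X)\ge(4d-\rho)\cot I$.

**The range $h_2<h<h_3$.** Here $G^2(B_3-b)\sin^2J=B_3G^2-2T\ge2d$, so $0<J<\pi$. Using $2lG\le l^2+G^2$ and $b\le B_2$, we get
$$2T-lGb\ge T-h_2+\tfrac12(B_3-b)P^2\ge d\,(1+\cot^2J).$$
Since $x+1/\sqrt8\le1+x^2$ for all real $x$,
$$\lambda_1(X)\ge d\,(1+\cot^2J)-\rho\Bigl(\frac1{\sqrt8}+|\cot J|\Bigr)\ge d-\rho .$$

**The range $h_1<h<h_2$.** Take $e_1$ as polar axis. In the formulas above, $B_3$ is then replaced by $B_1$, and $B_2\le b\le B_3$. We have
$$(b-B_1)P^2=bG^2-2T\ge2d .$$
So $P$ has constant sign on each component. After a half-turn we may assume $P>0$, that is, $t=\tan\frac J2\in[0,1)$.

The part of $\lambda_2(X)$ that does not contain $r$ is
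$$\begin{aligned}
Z&=G(G-l)B_1+(G-P)(G+P-l)(b-B_1)\\
&\ge\tfrac12(G^2-l^2)B_1+(G-P)P\,(b-B_1).
\end{aligned}$$
Now use the identities
$$(G-P)P=\frac{1-t^2}{2}(G^2-P^2)=\frac{2t^2}{1-t^2}P^2,$$
$$2(T-h_1)=(G^2-l^2)B_1+(G^2-P^2)(b-B_1).$$
They give
$$Z\ge d\,\max\Bigl\{1-t^2,\ \frac{4t^2}{1-t^2}\Bigr\}.$$
For $t\le\frac25$ the first entry exceeds $t$ by at least $\frac{11}{25}$. For $t\ge\frac25$ the second exceeds $t$ by at least $\frac{38}{105}$. Both numbers are larger than $1/\sqrt8$. Therefore
$$\lambda_2(X)\ge(d-\rho)\Bigl(t+\frac1{\sqrt8}\Bigr)\ge\frac{d-\rho}{\sqrt8}.$$

## References

1. S. Schmidt, H. R. Dullin, P. H. Richter, *A Poincaré section for the general heavy rigid body*, arXiv:0803.0076.
2. H. R. Dullin, A. Wittek, *Complete Poincaré sections and tangent sets*, J. Phys. A 28 (1995), 7157–7180.
3. A. Bolsinov, H. R. Dullin, A. Wittek, *Topology of energy surfaces and existence of transversal Poincaré sections*, arXiv:chao-dyn/9602023.
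4. G. D. Birkhoff, *Dynamical systems with two degrees of freedom*, Trans. Amer. Math. Soc. 18 (1917), 199–300.
5. D. Cristofaro-Gardiner, O. Edtmair, *Every Reeb flow on a closed three-manifold has a Birkhoff section*, arXiv:2612.27157.
6. M. R. R. Alves, M. Mazzucchelli, *From curve shortening to flat link stability and Birkhoff sections of geodesic flows*, arXiv:2408.11938.
7. G. Benedetti, *The contact property for nowhere vanishing magnetic fields on the two-sphere*, arXiv:1308.2128.
8. P. Albers, U. Frauenfelder, O. van Koert, G. P. Paternain, *Contact geometry of the restricted three-body problem*, Comm. Pure Appl. Math. 65 (2012), 229–263.
9. A. Deprit, *Free rotation of a rigid body studied in the phase plane*, Amer. J. Phys. 35 (1967), 424–428.
10. R. Cardona, A. Rechtman, *Periodic orbits and Birkhoff sections of stable Hamiltonian structures*, arXiv:2206.14732.
11. W. Kuang, *Birkhoff sections in 3-manifold with invariant toric foliation*, arXiv:2502.15209.
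12. R. H. Cushman, H. R. Dullin, H. Hanßmann, S. Schmidt, *The 1:±2 resonance*, arXiv:0708.3919.
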